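\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cO}{{\cal O}}
\newcommand{\D}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cZ}{{\cal Z}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Short Proof of Nakayashiki's Theorem and\\
the Commuting Operators of an Abelian Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce the freeness of the Baker--Akhiezer module of an Abelian
surface from the evenness of the theta function. We also determine
exactly when Mironov's two functions are a basis, recover his commuting
operators from one interpolation formula, and give a short proof of
freeness in every dimension.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the construction of commuting
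matrix differential operators from a principally polarized Abelian
variety of dimension $g$ with a nonsingular theta divisor $\Theta$.
The construction rests on Nakayashiki's theorem~[1], by which the
Baker--Akhiezer module is free of rank $g!$. For $g=2$, Mironov~[2]
reproved this theorem with an explicit basis and computed the operators
in that basis.

Our proof for $g=2$ comes from one observation. A differential relation
between the two basis functions leaves on $\Theta$ an equation
$$
P(\nabla\theta)\,s+Q(\nabla\theta)\,t=0,
$$
where $s,t$ are explicit theta functions and $P,Q$ are homogeneous
polynomials of consecutive degrees. Since $\nabla\theta$ is odd, the
substitution $z\mapsto-z$ gives a second equation. The determinant of
the two equations, at a suitable point, is a product of three nonzero
values of $\theta$. Hence $P=Q=0$.

The proof in~[2] counts zeros on $\Theta$ by a contour integral,
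separates three cases according to the orders of the operators,
factorizes their leading parts, compares the zeros of the factors, and
appeals to Riemann's theorem. The $2\times2$ determinant replaces all
of this. Rothstein [3,\,4] treated freeness in greater generality, and
the shortest earlier proof known to us is his [4, Section~3]. It uses
vanishing theorems and base change, takes the direct image of a line
bundle under the Gauss map, and splits that image by Horrocks'
criterion (for $g=2$, by Grothendieck's theorem). Our proof for $g=2$
needs none of these tools and exhibits a basis. For $g\geq3$ we do need
the standard vanishing theorems, but not base change, the Gauss map, or
a splitting theorem.

Several ingredients are borrowed. The filtration by pole order is
Nakayashiki's, and the reduction to a single fiber is used in [3,\,4].
From~[2] we take the basis, the dimension count, the evaluation at four
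points, and the change of parameters in Proposition~1. On $\Theta$ the
map $z\mapsto-z$ is the hyperelliptic involution, and separating even
and odd parts under it is a classical device.

In Section~2 we define the module and reduce the theorem to a statement
about functions on $\Theta$. In Section~3 we prove the theorem for
$g=2$; Lemma~4 then gives the exact condition for the pair of~[2] to be
a basis. In Section~4 we obtain the operators of~[2] and show, again by
parity, that they generate the whole ring. Section~5 treats arbitrary
$g$ and depends only on Section~2.

\section{The Baker--Akhiezer Module}

Let $\Omega$ be a symmetric $g\times g$ matrix with
${\rm Im}\,\Omega>0$. Put $\Lambda=\Z^g+\Omega\Z^g$ and
$X=\C^g/\Lambda$. The function
$$
\theta(z)=\sum_{k\in\Z^g}
\exp(\pi i\langle k,\Omega k\rangle+2\pi i\langle k,z\rangle)
$$
is even, and for $m,l\in\Z^g$ it satisfies
$$
\theta(z+m+\Omega l)=
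\exp(-\pi i\langle l,\Omega l\rangle-2\pi i\langle l,z\rangle)\,\theta(z).
$$
We write $\Theta$ for its zero set, both in $X$ and in $\C^g$, and
count points modulo $\Lambda$. We put $\theta_j=\partial_{z_j}\theta$,
$\theta_{jk}=\partial_{z_j}\partial_{z_k}\theta$, and
$\nabla\theta=(\theta_1,\dots,\theta_g)$. Throughout the paper $\Theta$
is nonsingular, so that $\nabla\theta\neq0$ on $\Theta$.

Let $\cO$ be the ring of germs of holomorphic functions of $x\in\C^g$
at $0$. Put $\partial_j=\partial/\partial x_j$,
$\D=\cO[\partial_1,\dots,\partial_g]$, and
$$
E(z,x)=\exp\Bigl(-\sum_{j=1}^g x_j\,\theta_j(z)/\theta(z)\Bigr).
$$
For $c\in\C^g$ and $n\geq0$, let $M_c(n)$ consist of the functions
$f=F\theta^{-n}E$, with $F(z,x)$ holomorphic on $\C^g\times U$ for some
neighborhood $U$ of $0$, such that
\begin{equation}\label{per}
f(z+m+\Omega l,x)=e^{-2\pi i\langle l,c\rangle}f(z,x).
\end{equation}
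We regard them as germs in $x$. The {\it Baker--Akhiezer module} is
$M_c=\bigcup_nM_c(n)$. The multiplier in (\ref{per}) is constant.
Therefore $M_c$ is stable under $\D$, under the $\partial_{z_j}$, and
under multiplication by the ring $A_\Theta$ of meromorphic functions on
$X$ that are regular off $\Theta$.

\medskip\noindent
{\bf Nakayashiki's Theorem.} {\it For nonsingular $\Theta$ and
$c\notin\Lambda$, the $\D$-module $M_c$ is free of rank $g!$.}
\medskip

Let $V_c(n)$ be the space of functions $F(z)\theta^{-n}$, with $F$
entire, that satisfy (\ref{per}). Setting $x=0$ maps $M_c(n)$ to
$V_c(n)$.

\begin{lemma}
Let $n\geq1$. Then $\dim V_c(n)=n^g$, the map $M_c(n)\to V_c(n)$ is
onto, and every lift of a basis of $V_c(n)$ is an $\cO$-basis of
$M_c(n)$. If $c\notin\Lambda$, then $V_c(0)=0$.
\end{lemma}

{\sc Proof.} Since $E(z+m+\Omega l,x)=e^{2\pi i\langle l,x\rangle}E(z,x)$,
condition (\ref{per}) says that
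$F=\sum_{k\in\Z^g}F_k(x)e^{2\pi i\langle k,z\rangle}$ with
$$
F_{k+nl}=F_k\exp\bigl(\pi in\langle l,\Omega l\rangle
+2\pi i\langle l,\Omega k+c+x\rangle\bigr).
$$
For $n\geq1$ the coefficients with $k\in\{0,\dots,n-1\}^g$ determine
the others. They can be chosen freely, because ${\rm Im}\,\Omega>0$
makes the series converge. So the map in question is the evaluation
$\cO^{n^g}\to\C^{n^g}$, and a matrix over $\cO$ is invertible whenever
its value at $0$ is. For $n=0$ and $x=0$, a nonzero $F_k$ forces
$\Omega k+c\in\Z^g$. This proves Lemma~1.

\medskip
For $f=F\theta^{-n}E\in M_c(n)$ we call
$\sigma_n(f)=F(z,0)|_\Theta$ the {\it symbol} of $f$. It depends only
on the value of $f$ in $V_c(n)$, and the kernel of $\sigma_n$ on
$V_c(n)$ is $V_c(n-1)$. We have
\begin{equation}\label{der}
\partial_j(F\theta^{-n}E)=(\theta\,\partial_jF-\theta_jF)\,\theta^{-n-1}E,
\end{equation}
and so $\sigma_{n+1}(\partial_jf)=-\theta_j\sigma_n(f)$.

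\begin{lemma}
Let $\phi_\nu\in M_c(d_\nu)$, $d_\nu\geq1$, have symbols $s_\nu$.
Suppose that, for each $n\geq1$, the products
$(\nabla\theta)^\alpha s_\nu$ with $|\alpha|+d_\nu=n$ are linearly
independent on $\Theta$ and that there are $n^g-(n-1)^g$ of them. Then
the $\partial^\alpha\phi_\nu$ with $|\alpha|+d_\nu\leq n$ are an
$\cO$-basis of $M_c(n)$. In particular, the $\phi_\nu$ are a $\D$-basis
of $M_c$.
\end{lemma}

{\sc Proof.} There are $n^g$ such derivatives, so by Lemma~1 it is
enough to show that they are linearly independent at $x=0$. Given a
nontrivial relation, let $k$ be the largest value of $|\alpha|+d_\nu$
occurring in it. Applying $\sigma_k$ contradicts the hypothesis. This
proves Lemma~2.

\section{Proof of the Theorem for $g=2$}

In this section and the next, $g=2$ and $c\notin\Lambda$. We use the
classical fact that a nonsingular theta divisor on an Abelian surface
is a connected curve of genus~2 which meets each of its translates.
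(It is ample with $\Theta^2=2$, and the genus is given by adjunction.)
A {\it form} is a homogeneous polynomial in two variables with constant
coefficients. A form of negative degree is zero.

\begin{lemma}
{\rm(a)} If $P$ is a nonzero form, then $P(\nabla\theta)$ has finitely
many zeros on $\Theta$.

{\rm(b)} Let $s,t$ be entire functions such that
$$
W(z)=s(z)t(-z)+s(-z)t(z)
$$
is nonzero at some $p\in\Theta$. Let $P,Q$ be forms whose degrees have
opposite parity. If $P(\nabla\theta)s+Q(\nabla\theta)t=0$ on $\Theta$,
then $P=Q=0$.
\end{lemma}

{\sc Proof.} (a) A form splits into linear factors, so consider
$v_1\theta_1+v_2\theta_2$ with $v\neq0$. Its zero set on $\Theta$ is
$\Lambda$-invariant, hence finite or all of $\Theta$. In the second
case $v$ would be a nowhere vanishing tangent field on a curve of
genus~2, which is impossible.

(b) The curve $\Theta$ is symmetric and $\nabla\theta$ is odd. Writing
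the relation at $z$ and at $-z$, we get
\begin{align*}
P(\nabla\theta(z))\,s(z)+Q(\nabla\theta(z))\,t(z)&=0,\\
P(\nabla\theta(z))\,s(-z)-Q(\nabla\theta(z))\,t(-z)&=0.
\end{align*}
The determinant of this system is $-W(z)$. So $P(\nabla\theta)$ and
$Q(\nabla\theta)$ vanish on $\Theta$ near $p$, and (a) applies. This
proves Lemma~3.

\medskip
Following~[2], where the parameter $a\in\C^2$ is called $c'$, put
$$
\psi=\frac{\theta(z+c+x)}{\theta(z)}E,\qquad
\psi_a=\frac{\theta(z+c+a+x)\,\theta(z-a)}{\theta^2(z)}E.
$$
These functions lie in $M_c(1)$ and $M_c(2)$. Their symbols are the
restrictions of $s(z)=\theta(z+c)$ and
$t_a(z)=\theta(z+c+a)\theta(z-a)$.

\medskip
{\sc Proof of the theorem for $g=2$.} If $u\notin\Lambda$, then
$\theta(z+u)$ has finitely many zeros on $\Theta$; otherwise
$\theta(z+u)/\theta(z)$ would be a nonzero element of $V_u(0)$. We can
therefore choose $p\in\Theta$ with $2p\notin\Lambda$ and
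$\theta(p+c)\neq0$, and then $q\in\Theta$ with
$\theta(q+c)\theta(q+2p)\neq0$. Put $b=p+q$. Then $t_b(p)=0$, so for
the pair $s,t_b$ we have
$$
W(p)=\theta(p+c)\,\theta(q+c)\,\theta(q+2p)\neq0.
$$
By Lemma~3(b), the $n$ functions $(\nabla\theta)^\alpha s$ with
$|\alpha|=n-1$ and the $n-1$ functions $(\nabla\theta)^\alpha t_b$ with
$|\alpha|=n-2$ are together linearly independent on $\Theta$. Since
$2n-1=n^2-(n-1)^2$, Lemma~2 shows that $\psi,\psi_b$ is a basis of
$M_c$. This proves the theorem for $g=2$.

\medskip
Having one basis, we can test all the pairs $\psi,\psi_a$. Call $(c,a)$
{\it admissible} if $\theta(z)$, $\theta(z+c)$, and $\theta(z-a)$ have
no common zero. This forces $c,a,c+a\notin\Lambda$.

\begin{lemma}
The pair $\psi,\psi_a$ is a $\D$-basis of $M_c$ if and only if $(c,a)$
is admissible, which holds for all $a$ outside two translates of
$\Theta$. In that case $\psi,\partial_1\psi,\partial_2\psi,\psi_a$ is
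an $\cO$-basis of $M_c(2)$.
\end{lemma}

{\sc Proof.} By Lemma~2 there is an expansion
$$
\psi_a=(\alpha_1\partial_1+\alpha_2\partial_2+\beta)\psi+\gamma\psi_b
$$
with coefficients in $\cO$. Thus $\psi_a$ can replace $\psi_b$, in the
$\D$-basis of $M_c$ or in the $\cO$-basis of $M_c(2)$, exactly when
$\gamma(0)\neq0$. Let $r$ be any zero of $s$ on $\Theta$. Evaluating
$\sigma_2$ at $r$ gives
$$
\theta(r+c+a)\,\theta(r-a)=\gamma(0)\,t_b(r).
$$
The left side is nonzero for some $a$, so $t_b(r)\neq0$. Hence
$\gamma(0)=0$ if and only if $\theta(r-a)=0$ or $\theta(r+c+a)=0$. In
these cases $r$ or $-r-c$, respectively, is a common zero of the three
functions. Conversely, any common zero can be taken as $r$. This proves
Lemma~4.

\medskip
{\sc Remark.} The condition $a\notin\Lambda$ alone does not give a
basis over $\D$, as $a=-c$ shows. It does give $\gamma\not\equiv0$.
Otherwise the same argument, with $c+x$ in place of $c$, would make
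$\theta(z+c+x)$ vanish at a point of the finite set
$\Theta\cap(\Theta+a)$ for every small $x$, which is absurd. So for
every $a\notin\Lambda$ the functions $\psi,\psi_a$ are independent over
$\D$, and they become a basis once $\gamma$ is inverted.

\section{The Ring of $(2\times2)$-Matrix Operators}

Let $(c,a)$ be admissible and put $\Phi=(\psi,\psi_a)^\top$. For
$\lambda\in A_\Theta$ and $j=1,2$, the equations
$$
L(\lambda)\Phi=\lambda\Phi,\qquad Z_j\Phi=\partial_{z_j}\Phi
$$
define unique matrices $L(\lambda),Z_j\in{\rm Mat}(2,\D)$. Operators in
$x$ commute with operators in $z$. Hence $L$ is an embedding of the
commutative ring $A_\Theta$. For the same reason
$L(\lambda)Z_j\Phi=\partial_{z_j}(\lambda\Phi)$ and
$Z_jL(\lambda)\Phi=\lambda\,\partial_{z_j}\Phi$, so that
\begin{equation}\label{com}
[L(\lambda),Z_j]=L(\partial_{z_j}\lambda).
\end{equation}

For the explicit formulas we take $a$ in general position, as in~[2].
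Precisely, we assume that $a=p_1+p_2$, where $p_1,p_2\in\Theta$ and the
vectors $\nabla\theta(p_1),\nabla\theta(p_2)$ are independent. This
excludes at most a curve in $X$: every $a$ is a sum of two points of
$\Theta$ because $\Theta$ meets $\Theta+a$, and by Lemma~3(a) the pairs
with dependent gradients form a curve in $\Theta\times\Theta$. Fix also
$p_3\in(\Theta+a)\setminus\Theta$ and $p_4\notin\Theta+a$. Put
$$
S=\theta(z+c+x),\qquad T=\theta(z+c+a+x)\,\theta(z-a),
$$
and write $S_j,S_{jk}$ for the derivatives of $S$ in $z$.

\begin{lemma}
An element $F\theta^{-2}E$ of $M_c(2)$ equals $\rho(F)\Phi$, where
$\rho(F)$ is the row $(\alpha_1\partial_1+\alpha_2\partial_2+\beta,\ \gamma)$
given by
$$
\begin{pmatrix}\alpha_1\\ \alpha_2\end{pmatrix}
=-\begin{pmatrix}\theta_1(p_1)&\theta_2(p_1)\\
\theta_1(p_2)&\theta_2(p_2)\end{pmatrix}^{-1}
\begin{pmatrix}(F/S)|_{z=p_1}\\ (F/S)|_{z=p_2}\end{pmatrix},
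$$
$$
G=F-\sum_{j=1}^2\alpha_j(\theta S_j-\theta_jS),\qquad
\beta=\frac{G}{\theta S}\Big|_{z=p_3},\qquad
\gamma=\frac{G-\beta\theta S}{T}\Big|_{z=p_4}.
$$
\end{lemma}

{\sc Proof.} By Lemma~4 and (\ref{der}), there are
$\alpha_1,\alpha_2,\beta,\gamma\in\cO$ with
$$
F=\sum_{j=1}^2\alpha_j(\theta S_j-\theta_jS)+\beta\theta S+\gamma T.
$$
Both $\theta$ and $T$ vanish at $p_1$ and $p_2$, and $T$ vanishes at
$p_3$. Substitute $p_1,\dots,p_4$ in turn. No denominator vanishes
identically in $x$. This proves Lemma~5.

\medskip
Put $\ell_{jk}=\partial_{z_j}\partial_{z_k}\log\theta$. The symbols
$\sigma_2(\ell_{jk})=-\theta_j\theta_k$, $j\leq k$, are independent by
Lemma~3(a). So $1,\ell_{11},\ell_{12},\ell_{22}$ is a basis of the
four-dimensional space $V_0(2)$, and there are unique constants with
$$
\mu:=\frac{\theta(z-a)\theta(z+a)}{\theta^2(z)}
=m_0+m_{11}\ell_{11}+m_{12}\ell_{12}+m_{22}\ell_{22}.
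$$
A tilde will indicate that $(c,a,p_\nu)$ has been replaced by
$(c+a,-a,-p_\nu)$. The new data satisfy the same assumptions; for
admissibility, shift $z$ by $a$.

\begin{proposition}
The first row of $L(\ell_{jk})$ is
$$
R^{jk}=(H^{jk},K^{jk})=(-\partial_j\partial_k,\,0)+
\rho(\theta S_{jk}-\theta_jS_k-\theta_kS_j+\theta_{jk}S),
$$
and the second row is
$$
(m_0\widetilde K^{jk},\,\widetilde H^{jk})+
\widetilde K^{jk}\,(m_{11}R^{11}+m_{12}R^{12}+m_{22}R^{22}).
$$
\end{proposition}

{\sc Proof.} Applying (\ref{der}) twice gives
$$
(\partial_j\partial_k+\ell_{jk})\psi=
(\theta S_{jk}-\theta_jS_k-\theta_kS_j+\theta_{jk}S)\,\theta^{-2}E.
$$
The left side satisfies (\ref{per}), so this function lies in $M_c(2)$,
and Lemma~5 gives the first row. Now write the equation
$\ell_{jk}\psi=H^{jk}\psi+K^{jk}\psi_a$ for the new data and multiply
it by $\theta(z-a)/\theta(z)$. The result is
$$
\ell_{jk}\psi_a=\widetilde H^{jk}\psi_a+\widetilde K^{jk}\mu\psi.
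$$
Expanding $\mu$ gives the second row. This proves Proposition~1.

\begin{proposition}
Put
$$
C_j=\theta_j(z-a)\,\theta(z+c+a+x)-\theta(z-a)\,\theta_j(z+c+a+x).
$$
Then
$$
Z_j=\begin{pmatrix}\partial_j&0\\0&2\partial_j\end{pmatrix}
+\begin{pmatrix}0\\1\end{pmatrix}\rho(C_j)
-x_1L(\ell_{j1})-x_2L(\ell_{j2}).
$$
\end{proposition}

{\sc Proof.} From $\partial_{z_j}E=-(x_1\ell_{j1}+x_2\ell_{j2})E$ and
(\ref{der}) we get
$$
(\partial_{z_j}+x_1\ell_{j1}+x_2\ell_{j2}-n\partial_j)(F\theta^{-n}E)
=(\partial_{z_j}F-n\partial_jF)\,\theta^{-n}E.
$$
The right side is $0$ for $\psi$, and it is $C_j\theta^{-2}E\in M_c(2)$
for $\psi_a$. Apply Lemma~5. This proves Proposition~2.

\medskip
Let $\Delta\in\Theta$ be the vector of Riemann constants. With
$p_3=\Delta+a$ and $p_4=0$, these are the formulas of
[2, Propositions 2 and~3], except that the term
$\theta_j(c+x+c')/\theta(c+x+c')$ in the coefficient $g^j_{c,c'}$ of
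that paper comes out with a minus sign. By (\ref{com}) we also know the
operators of the functions $\ell_{jkl}=\partial_{z_l}\ell_{jk}$.

\begin{proposition}
The operators $L(\ell_{jk})$ and $L(\ell_{jkl})=[L(\ell_{jk}),Z_l]$
generate the $\C$-algebra $L(A_\Theta)$.
\end{proposition}

{\sc Proof.} Let $B\subset A_\Theta$ be the subalgebra generated by the
$\ell_{jk}$ and $\ell_{jkl}$. It contains
$w=\ell_{12}^2-\ell_{11}\ell_{22}$ and $\partial_{z_j}w$. Substituting
$\ell_{jk}=\theta_{jk}/\theta-\theta_j\theta_k/\theta^2$, we see that
$w\in V_0(3)$ has the symbol
$$
\eta=\theta_{11}\theta_2^2-2\theta_{12}\theta_1\theta_2+\theta_{22}\theta_1^2.
$$
The function $\eta$ is even. It does not vanish identically on
$\Theta$: the ratio $\theta_1/\theta_2$ is nonconstant on $\Theta$ by
Lemma~3(a), and its derivative along the tangent field
$(\theta_2,-\theta_1)$ is $\eta/\theta_2^2$. So Lemma~3(b) applies to
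the pair $1,\eta$, for which $W=2\eta$.

Up to nonzero constants, the symbols of
$\ell_{jk},\ell_{jkl},w,\partial_{z_j}w$ are
$\theta_j\theta_k$, $\theta_j\theta_k\theta_l$, $\eta$, $\theta_j\eta$.
Taking products, we find that for $n\geq2$ the space
$\sigma_n(B\cap V_0(n))$ contains every
$P(\nabla\theta)+Q(\nabla\theta)\eta$ with $\deg P=n$ and $\deg Q=n-3$.
By Lemma~3(b) its dimension is at least $(n+1)+(n-2)=2n-1$, which is
the dimension of $V_0(n)/V_0(n-1)$. Since $V_0(1)=\C$, induction gives
$V_0(n)\subset B$ for all $n$. This proves Proposition~3.

\medskip
It follows that the coefficients of every $L(\lambda)$ are meromorphic
on $\C^2$. For $m\in\Z^2$ we have $\Phi(z,x+m)=E(z,m)\Phi(z,x)$, so the
difference between $L(\lambda)$ and its translate by $m$ annihilates
$\Phi$. Clearing denominators and using freeness, we see that this
difference is zero. Thus the operators $L(\lambda)$ have doubly
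periodic coefficients, and $\Phi$ is their common Bloch eigenfunction.

\section{Proof of the Theorem for Arbitrary $g$}

Let $c\notin\Lambda$. For $g=1$ the divisor $\Theta$ is one point, at
which $\theta_1(z)$ and $\theta(z+c)$ are nonzero, so Lemma~2 applies
to $\psi$ alone. For $g\geq2$ we use the Koszul complex of
$\theta_1,\dots,\theta_g$ on $\Theta$. The method is the standard one
of Koszul cohomology~[5], and Cho and Nakayashiki~[6] used this complex
for $c=0$.

Let $\cL\in{\rm Pic}^0(X)$ be the line bundle with the multipliers
(\ref{per}), so that $V_c(n)=H^0(X,\cL(n\Theta))$. It is nontrivial
because $V_c(0)=0$. The vanishing theorems for line bundles on an
Abelian variety [7, Sections 8 and~16] state that
$H^k(X,\cL(n\Theta))=0$ unless $n>0$ and $k=0$, or $n<0$ and $k=g$. Put
$\cF(n)=\cL(n\Theta)|_\Theta$. The exact sequence
$$
0\to\cL((n-1)\Theta)\to\cL(n\Theta)\to\cF(n)\to0
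$$
shows that $N_n=H^0(\cF(n))$ is zero for $n\leq0$ and is the space of
symbols $V_c(n)/V_c(n-1)$ for $n\geq1$. It also gives
\begin{equation}\label{van}
H^k(\cF(n))=0\qquad(1\leq k\leq g-2,\ n\in\Z).
\end{equation}
Make $N=\bigoplus N_n$ a graded module over
$\C[\xi]=\C[\xi_1,\dots,\xi_g]$ by letting $\xi_j$ act as
multiplication by $\theta_j$. We show that $N$ is free.

On $\Theta$ the $\theta_j$ are sections of $\cO_X(\Theta)|_\Theta$
without common zeros. Hence, for each $n$, their Koszul complex
$$
0\to\cK_g\to\dots\to\cK_1\to\cK_0\to0,\qquad
\cK_k={\textstyle\bigwedge^k}\C^g\otimes\cF(n-k),
$$
is exact. Let $\cZ_k\subset\cK_k$ be the kernel of the differential;
thus $\cZ_g=0$. The sequences $0\to\cZ_{k+1}\to\cK_{k+1}\to\cZ_k\to0$
and (\ref{van}) give
$$
H^1(\cZ_2)\hookrightarrow H^2(\cZ_3)\hookrightarrow\dots
\hookrightarrow H^{g-1}(\cZ_g)=0.
$$
So $H^0(\cK_2)\to H^0(\cK_1)\to H^0(\cK_0)$ is exact for every $n$.
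These are the graded pieces of the Koszul complex of $N$, and therefore
${\rm Tor}_1^{\C[\xi]}(N,\C)=0$.

Let $I=(\xi_1,\dots,\xi_g)$, and choose $s_\nu\in N_{d_\nu}$ whose
classes are a basis of $N/IN$. By induction on the degree they generate
$N$. Their module of relations $J$ satisfies
$J/IJ\cong{\rm Tor}_1^{\C[\xi]}(N,\C)=0$. A nonzero relation of least
degree could not lie in $IJ$, so $J=0$. Thus the $s_\nu$ are a basis
of~$N$.

By Lemma~1 the $s_\nu$ are the symbols of some $\phi_\nu\in M_c(d_\nu)$,
and by Lemma~2 these are a $\D$-basis of $M_c$. Counting the basis of
$M_c(n)$ in that lemma gives
$$
\sum_{d_\nu\leq n}\binom{n-d_\nu+g}{g}=n^g.
$$
Each summand is positive and is asymptotic to $n^g/g!$ as $n\to\infty$.
Hence the $\phi_\nu$ are finite in number, and there are exactly $g!$
of them. This proves the theorem.

\bigskip\noindent
{\bf References.}

\medskip\noindent
[1] Nakayashiki A., Structure of Baker--Akhiezer modules of principally
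polarized Abelian varieties, commuting partial differential operators
and associated integrable systems, Duke Math. J., 1991, vol.~62, N.~2,
315--358.

\smallskip\noindent
[2] Mironov A.~E., Commutative rings of differential operators connected
with two-dimensional Abelian varieties, Sibirsk. Mat. Zh., 2000,
vol.~41, N.~6; arXiv:math/0110291.

\smallskip\noindent
[3] Rothstein M., Sheaves with connection on abelian varieties, Duke
Math. J., 1996, vol.~84, 565--598; arXiv:alg-geom/9602023.

\smallskip\noindent
[4] Rothstein M., Dynamics of the Krichever construction in several
variables, J. Reine Angew. Math., 2004, vol.~572, 111--138;
arXiv:math/0201066.

\smallskip\noindent
[5] Green M.~L., Koszul cohomology and the geometry of projective
varieties, J. Differential Geom., 1984, vol.~19, 125--171.

\smallskip\noindent
[6] Cho K. and Nakayashiki A., Differential structure of Abelian
functions, Internat. J. Math., 2008, vol.~19, 145--171;
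arXiv:math/0604267.

\smallskip\noindent
[7] Mumford D., Abelian Varieties, Oxford University Press, 1970.

\end{document}
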